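\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Smooth 4-dimensional projective planes]
{Smooth 4-dimensional projective planes without pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of McKay's theorem that the point space of any
smooth 4-dimensional projective plane is diffeomorphic to $\CP{2}$. The
original proof relies on the Gromov--McDuff classification. Ours follows the
lines through a single point, and its deepest ingredient is Smale's theorem on
diffeomorphisms of the 2-disk. The same construction also yields the symplectic
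version of the theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In a smooth projective plane, points are joined and lines are intersected by
smooth maps. McKay \cite{McKay} identified the point spaces of dimension 4 with
$\CP{2}$, by building a symplectic form and appealing to the theory of
pseudoholomorphic curves. This article replaces that theory by the differential
topology of surfaces. It
\begin{enumerate}
\item cuts the plane into a small ball and a bundle of disks, whose fibers lie
  on the lines through the center of the ball
\item finds a line near which the pencil can be straightened by linear
  interpolation
\item deduces that the circles in which the lines meet the boundary of the ball
  are carried to the Hopf circles by an isotopy
\item concludes that the plane is diffeomorphic to $\CP{2}$
  (theorem~\ref{thm:main}).
\end{enumerate}
We start from the axioms, assume no regularity of the plane, and quote no
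theorem of topological geometry. We use no symplectic form, no elliptic
analysis, and no classification theorem in dimension 3 or 4. In particular we do
not use Cerf's theorem $\Gamma_4=0$. The last section, which the main theorem
does not need, obtains McKay's symplectic refinement by similarly elementary
means.

\section{Definition of smooth projective planes}
\begin{definition}
A \emph{projective plane} consists of a set $P$ of points, a set $\Lambda$ of
lines and a set $F\subset P\times\Lambda$ of incident pairs, or \emph{flags}.
Distinct points $p,q$ must lie on exactly one line $pq$, distinct lines
$\lambda,\mu$ must share exactly one point $\lambda\mu$, and some four points
must have no three collinear. The plane is \emph{smooth} if $P$ and $\Lambda$
are closed $C^\infty$ manifolds, $F$ is an embedded submanifold, and $pq$ and
$\lambda\mu$ are $C^\infty$ functions of their arguments. Its \emph{dimension}
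is that of $P$.
\end{definition}
We identify each line with its set of points, and $\CP{1}$ with
$\C\cup\{\infty\}$.

\section{State of the art}
The book of Salzmann et al.\ \cite{Salzmann} covers the topological theory.
Breitsprecher \cite{Breitsprecher} found the homeomorphism type of $P$ in
dimension 4, and Kramer \cite{Kramer} found it for smooth planes of higher
dimension. Kramer \& Stolz \cite{KramerStolz} determined the diffeomorphism type
in dimensions 8 and 16.

For dimension 4, Kramer \& Stolz refer to McKay \cite{McKay}, whose proof is the
only earlier one known to us. He shows that the Radon transform of a volume form
on $\Lambda$ is a symplectic form on $P$, for which the lines are symplectic
spheres. He then applies the classification of symplectic 4-manifolds containing
a symplectic sphere of nonnegative self-intersection, due to Gromov
\cite{Gromov} and McDuff \cite{McDuff}, together with the known cohomology of
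$P$. That classification needs Fredholm theory, compactness and positivity of
intersections for pseudoholomorphic curves.

Cutting such a manifold into a ball and a disk bundle is an old idea; see Eells
\& Kuiper \cite{EellsKuiper} and Gluck, Warner \& Yang \cite{GWY}. The
difficulty is the gluing map. Gluck \& Warner \cite{GluckWarner} deform every
smooth great circle fibration of $S^3$ to a Hopf fibration. But the tangent
planes to the lines through a point give a \emph{smooth} fibration only under an
extra hypothesis, called regularity in \cite{McKay}. Our contribution is to
control the gluing map without it.

Besides textbook differential topology (the classification of surfaces,
Ehresmann's fibration theorem, collars and gluing), we need one result.

\begin{theorem}[Smale {\cite[theorem B]{Smale}}]\label{thm:Smale}
Take a smooth family of diffeomorphisms of $\R^2$, parameterized by a compact
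manifold (perhaps with boundary), and all supported in one compact set. It is
smoothly homotopic to the constant family at the identity, through
diffeomorphisms all supported in one compact set.
\end{theorem}

Smale's paper is six pages long and rests on the Poincar\'e--Bendixson theorem.
Li \& Watts \cite{LiWatts} give the version with smooth dependence on
parameters.

\section{Affine charts}
From now on $P$ is a smooth projective plane of dimension 4. The facts in this
section are standard \cite{McKay,Salzmann}, but we prove them.

\begin{lemma}\label{lem:lines}
Lines are closed embedded surfaces, and distinct lines are transverse.
\end{lemma}
\begin{proof}
For each $p\notin\lambda$, the map $q\mapsto(pq)\lambda$ is a smooth retraction
of $P\setminus p$ onto $\lambda$. So $\lambda$ is a closed submanifold. For
noncollinear points $o,X,Y$, the \emph{affine chart}
\[
p\in P\setminus XY\longmapsto (x,y)=\bigl((pY)(oX),(pX)(oY)\bigr)
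\in(oX\setminus X)\times(oY\setminus Y)
\]
has the smooth inverse $(x,y)\mapsto(xY)(yX)$. Hence any two lines through $o$
have complementary tangent spaces there. At least three lines pass through $o$,
so each has dimension 2 at $o$.
\end{proof}

Define the \emph{slope map}
\[
f:P\setminus o\to XY,\qquad f(p)=(op)(XY).
\]
Its fibers are the lines through $o$, with $o$ removed. It is a submersion,
because its restriction to any line $\mu$ missing $o$ has the smooth inverse
$m\mapsto(om)\mu$.

In the affine chart, the line of slope $m\ne Y$ is a graph $y=T(m,x)$, where
$T(m,x)$ is the $y$ coordinate of $(om)(xY)$. Symmetrically, the line of slope
$m\ne X$ is a graph $x=T^*(m,y)$. The maps $T$ and $T^*$ are smooth, and
\begin{enumerate}
\item[(a)] $T(X,x)=T(m,o)=o$,
\item[(b)] for $m\ne X,Y$, the map $T(m,\cdot)$ is a diffeomorphism, with
  inverse $T^*(m,\cdot)$,
\item[(c)] for $x\ne o$, the map $T(\cdot,x)$ is a diffeomorphism, with inverse
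  $f(x,\cdot)$.
\end{enumerate}

\begin{lemma}
Every line is diffeomorphic to $S^2$.
\end{lemma}
\begin{proof}
Moving $m$ along a short path to $X$ deforms the diffeomorphism $T(m,\cdot)$ to
a constant map. So the closed surface $oX$ becomes contractible when we remove
the point $X$.
\end{proof}

Identify the two axes with $\C$, sending $o$ to $0$, and identify $XY$ with
$\CP{1}$, sending $X$ to $0$ and $Y$ to $\infty$. We are free to prescribe the
derivatives of these three diffeomorphisms at $o$, $o$ and $X$. Now
$P\setminus XY=\C^2$, and $T:\C\times\C\to\C$ is a smooth map. In the complex
projective plane it would be $T(m,x)=mx$.

\section{The tableau}
We compare the two multiplications by setting
\[
T_s(m,x)=(1-s)\,T(m,x)+s\,mx,\qquad 0\le s\le1.
\]
Derivatives such as $\partial_mT$ are real $2\times2$ matrices.

\begin{lemma}\label{lem:tableau}
We can choose $X$ and the identifications above so that $\det\partial_xT>0$
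whenever $m\ne0$, and so that, for some $\rho>0$, all $|m|,|x|\le\rho$ and all
$s$,
\[
\det\partial_mT_s>0\ \text{ if }x\ne0,\qquad
\det\partial_xT_s>0\ \text{ if }m\ne0.
\]
\end{lemma}
\begin{proof}
Begin with any choices. The tangent plane at $o$ to the line of slope $m$ is the
graph of $A(m)=\partial_xT(m,0)$. By transversality of lines, $m\mapsto A(m)x$
is injective for each $x\ne0$. Take a real basis $e_1,e_2$ of $\C$ and let
$a_i(m)=A(m)e_i$. Since $a_1$ is injective, the constant rank theorem gives a
connected open set on which it is a diffeomorphism to its image. There write
$a_2=w\circ a_1$.

Suppose that $dw=uI$ everywhere, for a real function $u$. Then
$\partial_2u=\partial_1\partial_2w_1=0$ and likewise $\partial_1u=0$. So $u$ is
constant, and hence so is $a_2-ua_1=A(m)(e_2-ue_1)$, contrary to injectivity.
Therefore at some slope $m_0$ the bilinear map $t(v,x)=(dA_{m_0}v)\,x$ has
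$t(\cdot,e_1)$ invertible and
\[
J=t(\cdot,e_1)^{-1}\,t(\cdot,e_2)
\]
not a real multiple of $I$. This $t$, the \emph{tableau} of \cite{McKay}, is the
derivative at $m_0$ of the map $m\mapsto T_o(om)$ from $XY$ to the Grassmannian
of 2-planes in $T_oP$. So changing the chart alters it only by linear
isomorphisms of its two arguments and its value. Move $X$ to $m_0$. Then
$t=\partial_m\partial_xT(0,0)$.

We normalize $t$ by the usual trick for giving an algebra a unit \cite{Albert}.
Add a multiple of $e_1$ to $e_2$ to make $\tr J=0$, so that $J^2=-cI$ with $c$
real. Pick $v$ with $v,Jv$ independent. Take $(v,Jv)$, $(e_1,e_2)$ and
$(t(v,e_1),t(Jv,e_1))$ as the coordinate bases for $m$, $x$ and $y$. Then
\[
t(m,x)=(m_1x_1-c\,m_2x_2,\ m_1x_2+m_2x_1),
\qquad \det t(\cdot,x)=x_1^2+c\,x_2^2.
\]
By (a),
\[
\partial_mT(m,x)=t(\cdot,x)+O\bigl(|x|(|m|+|x|)\bigr).
\]
By (c), $\det\partial_mT$ has a constant sign on the connected set $x\ne0$.
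Taking $m=0$ and $x$ small and real shows that the sign is positive. Taking $x$
small and imaginary then shows that $c\ge0$.

For $x\ne0$ put $M=x^{-1}\partial_mT$, with $x^{-1}$ acting by complex
multiplication. Then $\det M>0$, and
\[
\tr M=1+\frac{x_1^2+c\,x_2^2}{|x|^2}+O(|m|+|x|)
\]
is positive for small $m$ and $x$. Hence
\[
\det\partial_mT_s=|x|^2\bigl((1-s)^2\det M+s(1-s)\tr M+s^2\bigr)>0.
\]
Since $t$ is symmetric, the same argument applies to $\partial_xT$, with (b) in
place of (c).
\end{proof}

Fix these choices for the rest of the article.

\section{Hopf fibrations}
Let $h(x,y)=y/x\in\CP{1}$ be the slope map of the complex projective plane. It
is convenient to use a ball with a cylindrical side. Take a smooth
$\chi:\CP{1}\to[0,1]$ which vanishes for $|m|\le1$ and has $\chi(\infty)=1$. Let
\[
N(x,y)=\sqrt{|x|^2+\chi(y/x)\,|y|^2},\qquad B=\{N\le1\},\qquad S=\{N=1\},
\]
with $N(0)=0$. Away from $0$ the function $N$ is smooth and positive, and
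$N(\zeta z)=|\zeta|N(z)$ for $\zeta\in\C$. So $S$ is a 3-sphere, and the part of
$S$ where $|h|\le1$ is the solid torus $|x|=1$, $|y|\le1$.

Let $C\subset S$ be the circle $y=0$, and let $\theta=\arg y$. Then
\[
(h,\theta):S\setminus C\to(\CP{1}\setminus0)\times S^1
\]
is a diffeomorphism. The level sets of $\theta$ are open disks, the
\emph{pages}. A curve in $S$ \emph{crosses the pages} if it misses $C$ and
$d\theta$ is nowhere zero on it. For $r>0$, define
\[
f_r:S\to\CP{1},\qquad f_r(z)=f(rz).
\]

\begin{lemma}\label{lem:small}
Let $\delta>0$. For all small enough $r$, the lines through $o$ are transverse
to $rS$, the map $f_r$ is a circle bundle, and its fibers over
$\delta\le|m|\le\infty$ cross the pages.
\end{lemma}
\begin{proof}
After dilation by $1/r$, the lines become the graphs $y=T(m,rx)/r$ for
$|m|\le\delta$ and $x=T^*(m,ry)/r$ for $|m|\ge\delta$. As $r\to0$ these converge
to their tangent planes at $0$, in $C^1$ on compact sets, uniformly in $m$.

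A plane through $0$ contains the radial vector, on which $dN>0$ and $d\theta=0$.
So $dN\ne0$ on the plane along $S$. If the plane is a graph over the $y$ axis,
then also $dN\wedge d\theta\ne0$ there. By compactness both conditions persist
for small $r$.

Since $f$ is a submersion with fibers transverse to $rS$, the map $f_r$ is a
submersion, and so a fiber bundle. Its fibers are connected because $S$ is
connected and $\CP{1}$ is simply connected.
\end{proof}

Next we move the fibers close to $C$ onto Hopf circles. For $|x|=1$, let
\[
j_s(m,x)=\bigl(x,\ T_s(m,rx)/r\bigr).
\]

\begin{lemma}\label{lem:torus}
There is a $\delta>0$ so that, for all small enough $r$ and all $s$, the map
$j_s$ embeds the solid torus $|m|\le3\delta$, $|x|=1$ into $S$, and the circles
$j_s(m,\cdot)$ with $\delta\le|m|\le3\delta$ cross the pages.
\end{lemma}
\begin{proof}
The function $G=T_s(m,rx)/r$ extends smoothly to $r=0$, where it equals
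$A_s(m)x$ with $A_s(m)=\partial_xT_s(m,0)$. We have $A_s(0)=0$, and $A_s(m)$ is
invertible for $0<|m|\le\rho$ by lemma~\ref{lem:tableau}. So we can choose
$\eta\in(0,1)$, and then $\delta<\rho/3$, so that at $r=0$, for all $s$ and all
$|x|=1$,
\[
|G|>\eta\ \text{ if }|m|=\rho,\qquad |G|<\eta\ \text{ if }|m|\le3\delta.
\]
These inequalities persist for small $r>0$. The second shows that $j_s$ takes
our solid torus into $S$.

Fix such an $r$, and fix $x$. By lemma~\ref{lem:tableau}, $m\mapsto G$ has
positive Jacobian on the disk $|m|\le\rho$. The number of preimages of a point
$y$ with $|y|<\eta$ is therefore the winding number of the boundary curve around
$y$. By the first inequality this number does not depend on $s$, and at $s=1$,
where $G=mx$, it is 1. So $j_s$ is an injective immersion of our solid torus.

Finally, for $\delta\le|m|\le3\delta$ and $r=0$, the curve $x\mapsto G$ is an
ellipse centered at $0$, along which $\arg G$ has nonzero derivative. This too
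persists for small $r$.
\end{proof}

\begin{proposition}\label{prop:Hopf}
For all small enough $r$ there is a diffeomorphism $\psi$ of $S$, isotopic to
the identity, with $f_r\circ\psi=h$.
\end{proposition}
\begin{proof}
Take $\delta$ from lemma~\ref{lem:torus}, and $r$ small enough for both lemmas.
The circle $j_0(m,\cdot)$ is the fiber of $f_r$ over $m$, the circle
$j_1(m,\cdot)$ is the fiber of $h$ over $m$, and $j_s(0,\cdot)$ is always $C$.
Let $U_s$ be the image under $j_s$ of the solid torus $|m|\le2\delta$.

We extend the motion of $U_s$ to all of $S$, in such a way that points outside
$U_s$ stay on their pages. On the image of $j_s$ consider the vector fields
$Z=\partial j_s/\partial s$ and $V=\partial j_s/\partial(\arg x)$, and put
\[
W_s=b(|m|)\left(Z-a(|m|)\,\frac{d\theta(Z)}{d\theta(V)}\,V\right).
\]
Here $a$ and $b$ are smooth, $a=0$ near $[0,\delta]$, $a=1$ on
$[2\delta,3\delta]$, $b=1$ on $[0,2\delta]$, and $b=0$ near $3\delta$. By
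lemma~\ref{lem:torus}, $d\theta(V)\ne0$ on the support of $a$. Extend $W_s$ by
zero to $S$, and let $\phi_s$ be its flow.

On $U_s$ the field $W_s$ differs from $Z$ by a multiple of $V$. So $\phi_s$
takes the circle $j_0(m,\cdot)$ onto the circle $j_s(m,\cdot)$ for
$|m|\le2\delta$, and $\phi_s(U_0)=U_s$. Outside $U_s$ we have $d\theta(W_s)=0$,
so $\theta\circ\phi_s=\theta$ outside $U_0$. Consequently the circle bundle
\[
g=f_r\circ\phi_1^{-1}
\]
equals $h$ on $U_1=\{|h|\le2\delta\}$, and all of its fibers except $C$ cross
the pages.

Thus $g$ is a local diffeomorphism on each page. Using $h$ as the coordinate on
the page at angle $\theta$, write this restriction as
$k_\theta:\CP{1}\setminus0\to\CP{1}$. It is the identity for $0<|m|\le2\delta$.
So it extends to a local diffeomorphism of $\CP{1}$, which is a covering map and
hence a diffeomorphism.

The $k_\theta$ therefore form a loop of diffeomorphisms of the open disk
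$\delta<|m|\le\infty$, supported in $|m|\ge2\delta$. Define a diffeomorphism
$\kappa$ of $S$ by $(m,\theta)\mapsto(k_\theta(m),\theta)$ in the coordinates
$(h,\theta)$, and by the identity near $C$. Then $g=h\circ\kappa$. By
theorem~\ref{thm:Smale}, $\kappa$ is isotopic to the identity, through
diffeomorphisms which preserve every page and fix the points with
$|h|\le\delta$. Take $\psi=(\kappa\circ\phi_1)^{-1}$.
\end{proof}

\section{Disk bundles}
The following consequence of Smale's theorem is well known.

\begin{lemma}\label{lem:disks}
Let $E_0,E\to S^2$ be smooth bundles of closed 2-disks. Every isomorphism
$\partial E_0\to\partial E$ of bundles over $S^2$ extends to an isomorphism
$E_0\to E$. If an extension near $\partial E_0$ is already given, we can keep it
on a smaller neighborhood.
\end{lemma}
\begin{proof}
Fiberwise collars provide an extension $\Psi$ near $\partial E_0$. Choose
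connections on $E_0$ and $E$, tangent to the boundaries, which correspond under
$\Psi$ near the boundaries. The germ of $\Psi$ extends over any single fiber,
because a diffeomorphism of the circle is isotopic to the identity or to a
reflection, and collars are unique up to isotopy. Extend it over the fibers at
the two poles, and parallel transport along meridians. We obtain isomorphisms
$\Psi_+$ and $\Psi_-$ over a northern and a southern closed cap, overlapping in
a band around the equator. Both equal $\Psi$ near $\partial E_0$.

Trivialize $E_0$ over the band. There $\Psi_-^{-1}\Psi_+$ is a family of
diffeomorphisms of the disk, equal to the identity near its boundary.
Theorem~\ref{thm:Smale} gives a homotopy $H_\tau$ of such families, from
$H_0=\Psi_-^{-1}\Psi_+$ to the identity $H_1$. Let $\tau$ be a function of
latitude, equal to $0$ near the northern edge of the band and $1$ near the
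southern edge. Then $\Psi_-H_\tau$ joins $\Psi_+$ to $\Psi_-$.
\end{proof}

\begin{theorem}[McKay \cite{McKay}]\label{thm:main}
The point space of any smooth 4-dimensional projective plane is diffeomorphic to
$\CP{2}$.
\end{theorem}
\begin{proof}
Take $r$ and $\psi$ from proposition~\ref{prop:Hopf}, and let $E$ be the
complement in $P$ of the interior of $rB$. The slope map is a submersion on $E$
and on $\partial E$, so $f:E\to\CP{1}$ is a fiber bundle. Each fiber is a
compact surface in a 2-sphere, bounded by a single circle, and so is a disk. In
the same way $h$ makes the complement $E_0$ of the interior of $B$ in $\CP{2}$
into a disk bundle.

Consider the diffeomorphism $z\mapsto r\psi(z)$ from $S$ to $rS$. It extends to
$B\to rB$, because $\psi$ is isotopic to the identity. It extends to $E_0\to E$
by lemma~\ref{lem:disks}, because $f_r\circ\psi=h$. Gluing the two extensions
along a collar of $S$ (see Hirsch \cite[chapter 8]{Hirsch}) gives a
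diffeomorphism $\CP{2}\to P$.
\end{proof}

\begin{remark}
A reader willing to quote Cerf \cite{Cerf} can omit lemmas~\ref{lem:tableau}
and~\ref{lem:torus} and proposition~\ref{prop:Hopf}. The circle bundle $f_r$ has
total space $S^3$, so it is isomorphic to the Hopf bundle, and Cerf's theorem
extends the isomorphism over the ball. Those three statements are what replace
that deep theorem.
\end{remark}

\section{The Radon transform}
The proof of the main theorem is complete. McKay's argument shows in addition
that his symplectic forms on $P$ are standard, and we now recover this as well.

Recall those forms. The flag space $F\to P$ is a bundle of 2-spheres,
trivialized away from any line $\mu$ by $(p,\lambda)\mapsto(p,\lambda\mu)$. It
is orientable since $P$ is simply connected. Pull a volume form on $\Lambda$
back to $F$ and integrate over the fibers, to get a closed 2-form on $P$, its
\emph{Radon transform}. For any line $\lambda$, the flags $(p,\mu)$ with
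$p\in\lambda$ and $\mu\ne\lambda$ form a connected manifold, which projects
diffeomorphically to $\Lambda\setminus\{\lambda\}$. The pulled back form has one
sign there, so the Radon transform is nowhere zero on $\lambda$.

\begin{theorem}
Let $\omega$ be a closed 2-form on $P$ which restricts to an area form on every
line, for example a Radon transform. Then $(P,\omega)$ is symplectomorphic to
$\CP{2}$ with a positive multiple of the Fubini--Study form $\omega_{FS}$.
\end{theorem}

\begin{remark}
The second step of the proof adapts the open book trick of Thurston \&
Winkelnkemper \cite{TW} and Giroux \cite{Giroux}. The last step is the method of
Thurston \cite{Thurston}, as applied to pencils by Gompf \cite{Gompf}. We use
Moser's theorem \cite{Moser}: on a closed manifold, the ends of a smooth path of
cohomologous symplectic forms are symplectomorphic.
\end{remark}

\begin{proof}
\emph{Step 1: we may assume that near $o$ the form $\omega$ equals
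$\omega_0=dx_1\wedge dx_2+dy_1\wedge dy_2$.}
Orient the lines by $\omega$. The plane $T_p\lambda$ varies continuously over
the compact flag space, being the image of the derivative of the retraction in
lemma~\ref{lem:lines}. Every tangent vector is tangent to a line: take a limit
of secant lines of a curve with that velocity. So every closed 2-form which is
positive on lines is symplectic.

Since $\det A(m)\ge0$, the form $\omega_0$ is nonzero at $o$ on every line
through $o$, with the same sign on all of them by connectedness. Complex
conjugation reverses $\omega_{FS}$, so we may replace $\omega$ by $-\omega$ and
assume that this sign is positive. Then $\omega_0$ is positive on all lines near
$o$.

Near $o$ write $\omega_0-\omega=d\beta$ with $\beta=O(|z|)$. Take a cutoff
function $\gamma$ with values in $[0,1]$, supported close to $o$, equal to 1
near $o$, and varying so slowly in $\log|z|$ that $|z|\,|d\gamma|$ is very
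small. Then
\[
\omega+d(\gamma\beta)=(1-\gamma)\omega+\gamma\omega_0+d\gamma\wedge\beta
\]
is positive on lines, and so is the segment joining it to $\omega$. Apply
Moser's theorem. From now on $r$ is so small that $\omega=\omega_0$ on $4rB$.

\emph{Step 2: for small $r$, a smooth path of circle bundles $S\to\CP{1}$ joins
$f_r$ to $h$, with the 1-form
\[
\alpha=\omega_0(R,\cdot)=|x|^2\,d\arg x+|y|^2\,d\theta
\]
nowhere zero on their fibers.} Here $R$ is the radial vector field.

The proof of proposition~\ref{prop:Hopf} gives a path $g_\tau$ from $f_r$ to
$h$: first follow $f_r\circ\phi_s^{-1}$, and then the isotopy of $\kappa$.
Choose $\varepsilon\in(0,\delta/2)$ with $|A_s(m)x|>2\varepsilon$ for
$|m|=2\delta$, $|x|=1$. Then choose $\delta'\in(0,\delta)$ with
$|A_s(m)x|<\varepsilon$ for $|m|\le\delta'$, $|x|=1$. For small $r$:
\begin{enumerate}
\item the connected set $\{|h|\le2\varepsilon\}$ contains $C$ and misses
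  $\partial U_s$, so it lies in $U_s$;
\item the circles $j_s(m,\cdot)$ lie in $\{|h|<\varepsilon\}$ for
  $|m|\le\delta'$, and cross the pages for $\delta'\le|m|\le2\delta$, by the
  argument of lemma~\ref{lem:torus};
\item $\alpha$ is nowhere zero on these circles or on the fibers of $f_r$,
  because as $r\to0$ they converge in $C^1$ to intersections of $S$ with
  $\omega_0$-symplectic planes through $0$.
\end{enumerate}
So on the fibers of every $g_\tau$ we have $\alpha\ne0$ where
$|h|\le2\varepsilon$, and $d\theta\ne0$ where $|h|\ge\varepsilon$. Orient the
fibers continuously in $\tau$, ending with the usual orientation of the Hopf
circles. By connectedness both signs are positive.

Let $\ell$ be a smooth nondecreasing function of $|h|$, equal to 0 for
$|h|\le\varepsilon$ and to 1 for $|h|\ge2\varepsilon$. For $K\ge0$, let $q_K$ be
the diffeomorphism of $S$ given by $(x,y)\mapsto(x,e^{K\ell}y)$ followed by
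radial projection. Then $q_K^*\alpha$ is a positive function times
\[
\alpha+(e^{2K\ell}-1)\,|y|^2\,d\theta.
\]
This is positive on the fibers of $f_r$ and $h$ for all $K\ge0$, and on the
fibers of all $g_\tau$ for large $K$. So follow $f_r\circ q_K^{-1}$ as $K$
increases from 0, then $g_\tau\circ q_K^{-1}$, and then $h\circ q_K^{-1}$ as $K$
returns to 0.

\emph{Step 3: there is a diffeomorphism $\Phi:\CP{2}\to P$, equal to the
identity near $0$, with $\Phi^*\omega$ positive on the complex lines through
$0$.}
A path of circle bundles $\pi_u:S\to\CP{1}$ defines a map
$\pi(e^uz)=\pi_u(z)$. Suppose that the fibers of $\pi_u$ are tangent to a vector
field $V_u$ with $\alpha(V_u)=1$. Choose vector fields $Z_u$ on $S$ with
$d\pi_u(Z_u)=-\partial\pi_u/\partial u$. The fibers of $\pi$ are spanned by
$R+Z_u$ and $V_u$, so they are $\omega_0$-symplectic just where
\[
Q=1+\omega_0(Z_u,V_u)
\]
is nonzero. Changing the speed of the path rescales $Z_u$.

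For the path $\pi_u=f_{e^u}$ with $e^u\le4r$, the fibers of $\pi$ lie on lines,
so $Q\ne0$. On $C$ we have $Q=1$, so $Q>0$ everywhere. Keep this path for
$e^u\ge2r$. As $u$ decreases further, slow the path down until it comes to rest
at $f_r$, which keeps $Q>0$. Then run through the path of step 2 so slowly that
$Q>0$, and stop at $h$. We obtain a submersion $\pi:P\setminus o\to\CP{1}$,
equal to $f$ outside $2rB$ and to $h$ near $o$, with $\omega$ nowhere zero on
its fibers.

Take $Z_u=0$ for very negative $u$, and let $\psi_u$ be the flow of $Z_u$
starting there from the identity. Then $\pi_u\circ\psi_u=h$. Define
$\Phi(e^uz)=e^u\psi_u(z)$ on a neighborhood of $3rB$, and extend $\Phi$ over the
complementary disk bundle by lemma~\ref{lem:disks}. Then $\pi\circ\Phi=h$. So
$\Phi^*\omega$ is nowhere zero on the complex lines through $0$, and it is
positive on them because it equals $\omega_0$ near $0$.

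\emph{Step 4: $\Phi^*\omega$ is joined to $\omega_{FS}$ through symplectic
forms.}
Let $D$ be a round ball about $0$ on which $\Phi^*\omega=\omega_0$. Put
$\sigma=i\partial\bar\partial\,\varphi(\log|z|^2)$, where $\varphi$ is smooth,
convex, constant near $-\infty$, and of slope 1 at the values of $\log|z|^2$
taken outside $D$. Then $\sigma$ extends to a closed nonnegative $(1,1)$-form on
$\CP{2}$, which outside $D$ is the pullback by $h$ of an area form.

Let $\Omega_\tau=(1-\tau)\Phi^*\omega+\tau\omega_{FS}$ and $K\ge0$. In $D$ the
form $\Omega_\tau+K\sigma$ is K\"ahler. Outside $D$,
\[
(\Omega_\tau+K\sigma)^2=\Omega_\tau^2+2K\,\Omega_\tau\wedge\sigma,
\]
and $\Omega_\tau\wedge\sigma>0$ because $\Omega_\tau$ is positive on the fibers
of $h$. Moreover $\Omega_0^2$ and $\Omega_1^2$ are positive, being nowhere zero
and positive at $0$. So $\Omega_\tau+K\sigma$ is symplectic for all $K\ge0$ if
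$\tau=0,1$, and for all $\tau\in[0,1]$ if $K$ is large. This gives the required
path. Since $H^2(\CP{2},\R)=\R$, we can rescale its forms by positive numbers to
make them cohomologous, and Moser's theorem finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Albert} A. A. Albert, \emph{Non-associative algebras. I. Fundamental
concepts and isotopy}, Ann. of Math. (2) \textbf{43} (1942), 685--707.
\bibitem{Breitsprecher} S. Breitsprecher, \emph{Zur topologischen Struktur
zweidimensionaler projektiver Ebenen}, Geom. Dedicata \textbf{1} (1972), 21--32.
\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de
dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.
\bibitem{EellsKuiper} J. Eells and N. H. Kuiper, \emph{Manifolds which are like
projective planes}, Publ. Math. IH\'ES \textbf{14} (1962), 5--46.
\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension
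trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), vol.~II,
405--414.
\bibitem{GluckWarner} H. Gluck and F. W. Warner, \emph{Great circle fibrations
of the three-sphere}, Duke Math. J. \textbf{50} (1983), 107--132.
\bibitem{GWY} H. Gluck, F. Warner and C. T. Yang, \emph{Division algebras,
fibrations of spheres by great spheres and the topological determination of
space by the gross behavior of its geodesics}, Duke Math. J. \textbf{50} (1983),
1041--1076.
\bibitem{Gompf} R. E. Gompf, \emph{Toward a topological characterization of
symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004), 177--206.
\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.
\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in
Math. 33, Springer, 1976.
\bibitem{Kramer} L. Kramer, \emph{The topology of smooth projective planes},
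Arch. Math. (Basel) \textbf{63} (1994), 85--91.
\bibitem{KramerStolz} L. Kramer and S. Stolz, \emph{A diffeomorphism
classification of manifolds which are like projective planes}, J. Differential
Geom. \textbf{77} (2007), 177--188.
\bibitem{LiWatts} J. Li and J. A. Watts, \emph{The orientation-preserving
diffeomorphism group of $S^2$ deforms to $SO(3)$ smoothly}, Transform. Groups
\textbf{16} (2011), 537--553; arXiv:0912.2877.
\bibitem{McDuff} D. McDuff, \emph{The structure of rational and ruled symplectic
4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.
\bibitem{McKay} B. McKay, \emph{Smooth projective planes}, Geom. Dedicata
\textbf{116} (2005), 157--202; arXiv:math/0412500.
\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans.
Amer. Math. Soc. \textbf{120} (1965), 286--294.
\bibitem{Salzmann} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl,
R. L\"owen and M. Stroppel, \emph{Compact projective planes}, de Gruyter, 1995.
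\bibitem{Smale} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer.
Math. Soc. \textbf{10} (1959), 621--626.
\bibitem{Thurston} W. P. Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.
\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of
contact forms}, Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.
\end{thebibliography}
\end{document}
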